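\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\dv}{\operatorname{div}}

\title{An elementary proof of large deviations for hypoelliptic
diffusion bridges on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
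\maketitle

\begin{abstract}
\noindent
We give a short proof of the small noise large deviation principle for
the bridges of a sub-Laplacian with an arbitrary smooth drift on a
compact sub-Riemannian manifold. It needs no rough paths and no Malliavin
calculus, and it quotes no heat kernel estimate. L\'eandre's logarithmic
asymptotics of the heat kernel follow as a corollary.
\end{abstract}

\section{Introduction}

Let $L=\frac12\sum_{i=1}^m Z_i^2+Z_0$, where the $Z_i$ are smooth vector
fields on a compact manifold. The diffusion with generator $\ve^2L$ solves
the stochastic differential equation (SDE)
\begin{equation}\label{eq.sde}
dX^\ve_t=\ve\sum_{i=1}^m Z_i(X^\ve_t)\circ dw^i_t+\ve^2Z_0(X^\ve_t)\,dt ,
\end{equation}
and by the Freidlin--Wentzell theorem its law obeys a large deviation
principle (LDP) as $\ve\searrow0$. When $Z_1,\dots,Z_m$ are bracket
generating, one can also condition on $X^\ve_1=a$. This event has
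probability zero, so an LDP for the resulting bridge requires further work.

Hsu \cite{hsu} obtained such an LDP for Riemannian Brownian bridges.
Inahama treated diffusions on Euclidean space in \cite{in1,in2} and
sub-Laplacians with drift on compact sub-Riemannian manifolds in
\cite{in3}. The last paper combines a frame bundle construction, rough
paths, quasi-sure analysis and manifold-valued Malliavin calculus. The
shortest earlier argument we know is that of Bailleul \cite{bai}, who
adapted Hsu's method to sums of squares. It takes as input two substantial
theorems on the heat kernel $p_t$: the polynomial upper bound of
S\'anchez-Calle \cite{sc}, and the uniform version of the formula
\begin{equation}\label{eq.leandre}
\lim_{t\searrow0}\,t\log p_t(x,a)=-\tfrac12\,d_{SR}(x,a)^2,
\end{equation}
which L\'eandre \cite{le1,le2} proved by Malliavin calculus. Much of the
difficulty lies in \eqref{eq.leandre}, which is the LDP for the
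unnormalized bridge measure applied to the whole path space.

Our aim is to prove the main theorem of \cite{in3} without any of these
tools or estimates. Apart from basic stochastic calculus and the
Chow--Rashevsky theorem, we quote three textbook results: H\"ormander's
theorem in its qualitative form, the Freidlin--Wentzell upper bound for
the unpinned diffusion, and differentiability of an SDE in its initial
value. The proof has two main steps.
\begin{itemize}
\item For the lower estimate we average the Cameron--Martin formula over a
finite-dimensional ball of shifts. The average spreads the end point over
a neighborhood of $a$. This bounds the pinned measure of a tube from below
directly, with no separate treatment of times close to $1$.
\item For the upper estimate it is enough to know that
$\sup p_t\le e^{o(1/t)}$. This follows by applying H\"ormander's theorem to
$t^{-1/2}e^{-r^2/2t}p_t$, where $r$ is an extra variable.
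\end{itemize}

Several ideas are borrowed. Dominating the bridge by the forward and the
time-reversed diffusion is the method of \cite{hsu,bai}. Finitely many
Cameron--Martin shifts and the inverse function theorem are the usual means
of proving that a density is positive \cite{bis,bl,aks,nu}; here we apply
them to a tube and keep track of the exponential cost. Making a control
regular by inserting a small loop is done in \cite{in2,in3} (see also
\cite{le2}), and we build the loop by Krener's argument \cite{kre}.
Extending a heat kernel by zero and invoking hypoellipticity is a standard
localization device (cf.\ \cite{cht}). Links between hypoellipticity and
bounds of this logarithmic strength, including the effect of an extra
variable, appear in \cite{ks,mor,bs}. Our contribution is to show that
these soft arguments suffice for the whole theorem.

Section \ref{sec.result} states the theorem, and Section \ref{sec.pre}
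collects what we quote. In Section \ref{sec.unnorm} we construct the
unnormalized pinned measures and reduce the theorem to an LDP for them. Its
lower and upper estimates occupy Sections \ref{sec.lower} and
\ref{sec.upper}. Appendix \ref{sec.pos} checks that the heat kernel is
positive.

The following notation is used throughout.
\begin{itemize}
\item The compact manifold $\cM$ is embedded in some $\R^q$. The path space
$\Omega=C([0,1],\cM)$ carries the distance $\|\omega-\omega'\|_\infty$,
which induces the compact-open topology. We put
$\Omega_{x,a}=\{\omega\in\Omega\mid\omega_0=x,\ \omega_1=a\}$ and
$\cF_s=\sigma(\omega_t:t\le s)$.
\item The reversed path is $\hat\omega_t=\omega_{1-t}$, and the stopped
path is $\omega^s_t=\omega_{t\wedge s}$.
\item $w$ is an $m$-dimensional Brownian motion under a probability
$\mathbf P$ with expectation $\mathbf E$. Its Cameron--Martin space is
$\cH$, with $\|h\|_\cH^2=\int_0^1|h'_t|^2dt$, and
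$\la h,w\ra=\int_0^1h'_t\cdot dw_t$.
\item $e^{tZ}$ is the flow of a vector field $Z$, and $|A|$ is the Lebesgue
measure of $A\subset\R^n$.
\end{itemize}

\section{Setting and main result}\label{sec.result}

Let $\cM$ be a compact connected smooth manifold of dimension $n$. Let
$\cD$ be a smooth subbundle of $T\cM$ with a smooth fiber metric $g$. We
assume H\"ormander's condition: any local frame of $\cD$, together with its
iterated brackets, spans the tangent space at each point of its domain.

The energy of $\gamma\in\Omega$ is $\cE(\gamma)=\int_0^1|\gamma'_t|_g^2dt$
if $\gamma$ is absolutely continuous with $\gamma'_t\in\cD_{\gamma_t}$
almost everywhere, and $\cE(\gamma)=\infty$ otherwise. The sub-Riemannian
distance satisfies
\begin{equation}\label{eq.dist}
d_{SR}(x,a)^2=\inf\{\cE(\gamma)\mid\gamma\in\Omega_{x,a}\}<\infty ,
\end{equation}
where finiteness is the Chow--Rashevsky theorem; see
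\cite[Theorem 1.14 and Proposition 2.1]{ri}.

Fix a smooth volume $\vol$ and abbreviate $\vol(dz)$ to $dz$. Let
$\Delta_{\rm sub}=\dv\circ\operatorname{grad}_\cD$, with the divergence
taken with respect to $\vol$. For a smooth vector field $V$, not
necessarily tangent to $\cD$, set
\[
L=\tfrac12\Delta_{\rm sub}+V .
\]
Let $p_t(y,z)$ be the transition density of the $L$-diffusion with respect
to $\vol$. For $x,a\in\cM$ and $\ve\in(0,1]$, the pinned measure
$\Q^\ve_{x,a}$ is the probability on $\Omega_{x,a}$ under which, for all
$0=t_0<t_1<\dots<t_{k+1}=1$, the vector $(\omega_{t_1},\dots,\omega_{t_k})$
has density $p_{\ve^2}(x,a)^{-1}$ times
\begin{equation}\label{eq.fdd}
\prod_{i=0}^kp_{\ve^2(t_{i+1}-t_i)}(x_i,x_{i+1}),
\qquad x_0=x,\quad x_{k+1}=a .
\end{equation}
We will prove that $p_{\ve^2}(x,a)>0$ and that this measure exists. Our
goal is the following result, which is \cite[Theorem 2.1]{in3}.

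\begin{theorem}\label{thm.main}
For all $x,a\in\cM$, the family $\{\Q^\ve_{x,a}\}_{0<\ve\le1}$ obeys an LDP
on $\Omega_{x,a}$ as $\ve\searrow0$, with speed $\ve^2$ and good rate
function
\[
J(\gamma)=\tfrac12\bigl\{\cE(\gamma)-d_{SR}(x,a)^2\bigr\}.
\]
\end{theorem}

\section{Preliminaries}\label{sec.pre}

\subsection{The generator as a sum of squares}

A standard partition of unity argument replaces the frame bundle. Cover
$\cM$ by finitely many open sets $U_\alpha$ on which $\cD$ has an
orthonormal frame $(E_{\alpha,j})_j$. Choose
$\chi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum_\alpha\chi_\alpha^2=1$,
and list the vector fields $\chi_\alpha E_{\alpha,j}$ as $Z_1,\dots,Z_m$.
Then
\begin{equation}\label{eq.frame}
\sum_{i=1}^m g(v,Z_i(y))\,Z_i(y)=v\qquad(y\in\cM,\ v\in\cD_y).
\end{equation}
For $h\in\cH$, let $\phi^y(h)$ solve the skeleton equation
$d\phi_t=\sum_iZ_i(\phi_t)\,dh^i_t$, $\phi_0=y$.

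\begin{lemma}\label{lem.frame}
The fields $Z_1,\dots,Z_m$ are bracket generating, and
$L=\frac12\sum_iZ_i^2+Z_0$ for a smooth vector field $Z_0$. For every
$\gamma\in\Omega$ with $\gamma_0=y$,
\begin{equation}\label{eq.energy}
\cE(\gamma)=\inf\{\|h\|_\cH^2\mid\phi^y(h)=\gamma\},
\end{equation}
and the infimum is attained when it is finite.
\end{lemma}

\begin{proof}
Where $\chi_\alpha\ne0$, the fields $(\chi_\alpha E_{\alpha,j})_j$ form a
frame of $\cD$. This gives the first claim. By \eqref{eq.frame},
$\operatorname{grad}_\cD f=\sum_i(Z_if)Z_i$, so the second claim holds with
$Z_0=V+\frac12\sum_i(\dv Z_i)Z_i$.

Define $\sigma_z\colon\R^m\to\cD_z$ by $\sigma_zu=\sum_iu_iZ_i(z)$. Then
\eqref{eq.frame} says that $\sigma_z\sigma_z^*=\mathrm{Id}$. Hence
$|\sigma_zu|_g\le|u|$ and $|\sigma_z^*v|=|v|_g$. The inequality gives
$\cE(\phi^y(h))\le\|h\|_\cH^2$. If $\cE(\gamma)<\infty$, the control
$h'_t=\sigma^*_{\gamma_t}\gamma'_t$ satisfies $\phi^y(h)=\gamma$ and
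$\|h\|_\cH^2=\cE(\gamma)$.
\end{proof}

Thus the sum-of-squares condition discussed in \cite[Remark 2.5]{in3}
always holds. For \eqref{eq.energy} in greater generality, see \cite{bmn}.

Let $\PP^\ve_y$ be the law on $\Omega$ of the solution of \eqref{eq.sde}
started at $y$. After extending the $Z_i$ to smooth compactly supported
fields on $\R^q$, we can write \eqref{eq.sde} in It\^o form as
\begin{equation}\label{eq.ito}
dX^\ve_t=\ve\sum_iZ_i(X^\ve_t)\,dw^i_t+\ve^2b(X^\ve_t)\,dt ,
\end{equation}
with $b$ smooth and compactly supported. Replacing $V$ by $-V$ defines
$\hat L$, $\hat Z_0$, $\hat p_t$ and $\hat\PP^\ve_y$. The adjoint of $L$
with respect to $\vol$ is $L^*=\hat L-\dv V$.

\subsection{Three classical theorems}

\begin{itemize}
\item[\bf(a)] \emph{H\"ormander's theorem} \cite{hor}. Suppose that smooth
vector fields $W_0,\dots,W_k$ and their iterated brackets span every
tangent space of a manifold, and that $c$ is a smooth function. Then every
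distribution $u$ with $(\sum_{j\ge1}W_j^2+W_0+c)u=0$ is smooth. Its
standard consequence (see \cite{ik}) is that $p_t(y,z)$ exists, is smooth
on $(0,\infty)\times\cM^2$, and satisfies $\partial_tp=L_yp=L^*_zp$.

\item[\bf(b)] \emph{The Freidlin--Wentzell theorem}. The solutions of
\eqref{eq.ito} started at $y$ obey an LDP whose good rate function is half
the right side of \eqref{eq.energy}. (See
\cite[Theorems 5.6.7 and 5.6.12]{dz}, regarding the factor $\ve^2$ in the
drift as the initial value of an additional constant coordinate.) We use
only the following part. For $\ell\ge0$, the set
$K_y(\ell)=\{\omega\in\Omega\mid\omega_0=y,\ \cE(\omega)\le2\ell\}$ is
compact, and
\[
\limsup_{\ve\searrow0}\ve^2\log\PP^\ve_y(C)\le-\ell
\quad\text{for every closed $C\subset\Omega$ disjoint from $K_y(\ell)$.}
\]
The same holds for $\hat\PP^\ve_y$.

\item[\bf(c)] \emph{Dependence on the initial value}
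\cite[Section V.7]{pr}. Consider an It\^o SDE on a Euclidean space, with
smooth compactly supported coefficients, driven by finitely many continuous
semimartingales. Its solution $Y_t(y)$ started at $y$ has a version which
is almost surely continuous in $(t,y)$ and of class $C^1$ in $y$.
\end{itemize}

\section{Large deviations for unnormalized pinned measures}
\label{sec.unnorm}

Fix $x,a\in\cM$. Let $T$ be the set of rational numbers in $(0,1)$, and put
\[
N(t)=\max_{y,z\in\cM}p_t(y,z),\qquad\kappa=\max_\cM|\dv V| .
\]

\begin{lemma}\label{lem.bridge}
For each $\ve\in(0,1]$ there is a measure $\mu^\ve$ on $\Omega$, carried by
$\Omega_{x,a}$ and of total mass $p_{\ve^2}(x,a)$, whose finite-dimensional
densities are \eqref{eq.fdd}. For $s\in T$ and $G\in\cF_s$,
\begin{align}
\mu^\ve(G)&=\int_Gp_{\ve^2(1-s)}(\omega_s,a)\,\PP^\ve_x(d\omega)
\le N(\ve^2(1-s))\,\PP^\ve_x(G),\label{eq.forward}\\
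\mu^\ve(\hat\omega\in G)&\le e^\kappa N(\ve^2(1-s))\,\hat\PP^\ve_a(G).
\label{eq.backward}
\end{align}
\end{lemma}

\begin{proof}
Let $P_t$ and $\hat P_t$ be the semigroups of $L$ and $\hat L$. For smooth
$f_1,f_2\ge0$, put $\psi(s)=\int P_sf_1\cdot\hat P_{t-s}f_2\,dz$. Since
$L^*=\hat L-\dv V$, we have $\psi'\le\kappa\psi$ on $(0,t)$. Hence
$\psi(t)\le e^{\kappa t}\psi(0)$, and as $f_1,f_2$ are arbitrary,
\begin{equation}\label{eq.dual}
p_t(y,z)\le e^{\kappa t}\,\hat p_t(z,y).
\end{equation}

The densities \eqref{eq.fdd} are consistent by the Chapman--Kolmogorov
equation. They therefore define a measure $\mu^\ve$ of mass
$p_{\ve^2}(x,a)$ on $\cM^T$. If $G$ depends on finitely many times in
$T\cap(0,s]$, then \eqref{eq.forward} is immediate from \eqref{eq.fdd}. For
\eqref{eq.backward}, take $t_1=1-s$ in \eqref{eq.fdd}, bound the first
factor by $N(\ve^2(1-s))$, and apply \eqref{eq.dual} to the others. By the
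monotone class theorem, both formulas extend to all
$G\in\sigma(\omega_t:t\in T,\ t\le s)$.

Now take $s=1/2$. By \eqref{eq.forward}, $\mu^\ve$-almost every $\omega$ is
uniformly continuous on $T\cap(0,1/2]$ and tends to $x$ at $0$. By
\eqref{eq.backward}, it is uniformly continuous on $T\cap[1/2,1)$ and tends
to $a$ at $1$. Continuous extension of paths thus transfers $\mu^\ve$ to
$\Omega_{x,a}$. Finally, \eqref{eq.forward} with $s>t_k$ gives the
densities \eqref{eq.fdd} at arbitrary real times.
\end{proof}

\begin{theorem}\label{thm.unnorm}
For every open subset $O$ and every closed subset $F$ of $\Omega_{x,a}$,
\[
\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(O)\ge-\tfrac12\inf_O\cE,
\qquad
\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(F)\le-\tfrac12\inf_F\cE .
\]
\end{theorem}

The two estimates are proved, independently of each other, in the next two
sections.

\begin{proof}[Proof of Theorem \ref{thm.main}]
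By Appendix \ref{sec.pos}, $p_{\ve^2}(x,a)>0$. So the pinned measure exists
and equals $\mu^\ve/p_{\ve^2}(x,a)$. Theorem \ref{thm.unnorm} with
$O=F=\Omega_{x,a}$, together with \eqref{eq.dist}, gives
\eqref{eq.leandre}. Subtracting this limit from the two estimates of
Theorem \ref{thm.unnorm} gives the LDP with rate $J$. The level sets of $J$
have the form $K_x(\ell)\cap\Omega_{x,a}$, so they are compact.
\end{proof}

\section{Lower estimate}\label{sec.lower}

In this section we fix $\delta>0$ and $\gamma\in\Omega_{x,a}$ with
$\cE(\gamma)<\infty$, and we write $\phi=\phi^x$.

\begin{lemma}\label{lem.control}
There is an affine map $\R^n\ni\xi\mapsto h^\xi\in\cH$ such that
\[
\phi(h^0)_1=a,\qquad\|\phi(h^0)-\gamma\|_\infty<\delta,\qquad
\|h^0\|_\cH^2<\cE(\gamma)+\delta,
\]
and $\xi\mapsto\phi(h^\xi)_1$ is a local diffeomorphism at $\xi=0$.
\end{lemma}

\begin{proof}
Let $0<\tau<1/(2n)$. Let $k\le n$ be the largest integer for which some map
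of the form
\[
\Phi(u_1,\dots,u_k)=e^{u_kZ_{i_k}}\circ\dots\circ e^{u_1Z_{i_1}}(x)
\]
has rank $k$ at some point $\theta\in(-\tau,\tau)^k$. Then $\Phi$ maps a
small neighborhood of $\theta$ in this cube diffeomorphically onto a
$k$-dimensional submanifold $S$. Every $Z_i$ is tangent to $S$, for
otherwise composing with $e^{u_{k+1}Z_i}$ would give rank $k+1$ at a point
with $u_{k+1}=0$. So all brackets of the $Z_i$ are tangent to $S$, and
$k=n$.

By Lemma \ref{lem.frame}, choose $h$ with $\phi(h)=\gamma$ and
$\|h\|_\cH^2=\cE(\gamma)$. Put $I_j=((j-1)\tau,j\tau)$ and
$\lambda(t)=(t-2n\tau)/(1-2n\tau)$, and let $(\mathbf e_i)$ be the standard
basis of $\R^m$. Define $h^\xi$ by
\[
(h^\xi)'_t=
\begin{cases}
\tau^{-1}(\theta_j+\xi_j)\,\mathbf e_{i_j}&t\in I_j,\quad 1\le j\le n,\\
-\tau^{-1}\theta_j\,\mathbf e_{i_j}&t\in I_{2n+1-j},\quad 1\le j\le n,\\
(h\circ\lambda)'_t&t\in(2n\tau,1).
\end{cases}
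\]
Then $\phi(h^\xi)_1=\Psi(\Phi(\theta+\xi))$, where $\Psi$ is the flow of
the skeleton equation from time $n\tau$ to time $1$. Since $\Psi$ is a
diffeomorphism independent of $\xi$, the last claim follows.

The path $\phi(h^0)$ makes a loop at $x$ with speed at most $1$ during
$[0,2n\tau]$, and equals $\gamma\circ\lambda$ afterwards. So it ends at
$a$, and it converges uniformly to $\gamma$ as $\tau\searrow0$. Moreover,
$\|h^0\|_\cH^2\le2n\tau+\cE(\gamma)/(1-2n\tau)$. Any sufficiently small
$\tau$ therefore works.
\end{proof}

\begin{proposition}\label{prop.tube}
Let $\cT=\{\omega\in\Omega\mid\|\omega-\gamma\|_\infty\le\delta\}$ and
$\beta_\ve=\exp\bigl(-(\cE(\gamma)+\delta)/(2\ve^2)\bigr)$. There is $c>0$
such that $\mu^\ve(\cT)\ge c\,\beta_\ve$ for all sufficiently small
$\ve>0$.
\end{proposition}

\begin{proof}
Take $h^\xi$ from Lemma \ref{lem.control}. Use the local inverse of
$\xi\mapsto\phi(h^\xi)_1$ as a chart around $a$, so that $a=0$ and
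$\phi(h^\xi)_1=\xi$. Choose a closed ball $B=\{|\xi|\le r\}$ in this chart
such that the two strict inequalities of the lemma hold for every $h^\xi$
with $\xi\in B$. Put $U=\{|\xi|<r/2\}$.

\emph{Step 1: the shifted equation.} Let $Y^{\ve,\xi}$ solve
\[
dY_t=\sum_iZ_i(Y_t)\,d(\ve w+h^\xi)^i_t+\ve^2b(Y_t)\,dt,\qquad Y_0=x .
\]
This process lives on $\cM$, and $Y^{0,\xi}=\phi(h^\xi)$. Regard
$(\ve,\xi)$ as additional constant coordinates, and cut off the
coefficients for large values of them. As $h^\xi$ is affine in $\xi$, the
equation is driven by finitely many fixed semimartingales, and {\bf(c)}
applies. Thus, almost surely, $Y^{\ve,\xi}\in\Omega$ is continuous in
$(\ve,\xi)$ and $Y^{\ve,\xi}_1$ is $C^1$ in $(\ve,\xi)$. We take the
version of $\la h^\xi,w\ra$ that is affine in $\xi$.

Let $G_\ve$ be the event that the following hold for all $\xi\in B$:
\begin{itemize}
\item[(i)] $Y^{\ve,\xi}\in\cT$ and
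$\|h^\xi\|_\cH^2+2\ve\la h^\xi,w\ra\le\cE(\gamma)+\delta$;
\item[(ii)] $Y^{\ve,\xi}_1$ lies in the chart,
$|Y^{\ve,\xi}_1-\xi|\le r/2$, and
$\|\partial_\xi Y^{\ve,\xi}_1-\mathrm{Id}\|_{\rm op}\le1/2$.
\end{itemize}
At $\ve=0$ all these conditions hold with strict inequalities. Since $B$ is
compact, almost surely they hold for all small $\ve$. Hence
$\mathbf P(G_\ve)\to1$. From now on, let $\ve>0$ be so small that
$\mathbf P(G_\ve)\ge1/2$.

On $G_\ve$, for each $z\in U$, the map $\xi\mapsto z+\xi-Y^{\ve,\xi}_1$ is
a contraction of $B$ into itself. Its fixed point solves $Y^{\ve,\xi}_1=z$.
So the image of $B$ under the $2$-Lipschitz map $\xi\mapsto Y^{\ve,\xi}_1$
contains $U$. Consequently, on $G_\ve$,
\begin{equation}\label{eq.preimage}
\bigl|\{\xi\in B\mid Y^{\ve,\xi}_1\in A\}\bigr|\ge2^{-n}|A|
\qquad\text{for every Borel set }A\subset U .
\end{equation}

\emph{Step 2: averaging.} For each $\xi\in B$, the Cameron--Martin formula
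for the shift $h^\xi/\ve$ reads
\[
\PP^\ve_x(\cT\cap\{\omega_1\in A\})
=\mathbf E\Bigl[\mathbf 1_\cT(Y^{\ve,\xi})\,\mathbf 1_A(Y^{\ve,\xi}_1)
\exp\Bigl(-\frac{\|h^\xi\|_\cH^2+2\ve\la h^\xi,w\ra}{2\ve^2}\Bigr)\Bigr].
\]
By (i), the right side is at least
$\beta_\ve\,\mathbf E[\mathbf 1_{G_\ve}\mathbf 1_A(Y^{\ve,\xi}_1)]$.
Average over $\xi\in B$, and use Fubini's theorem and \eqref{eq.preimage}.
For every Borel set $A\subset U$ we get
\begin{equation}\label{eq.minor}
\PP^\ve_x(\cT\cap\{\omega_1\in A\})
\ge\frac{\beta_\ve\,|A|}{2^{n+1}|B|}\ge c\,\beta_\ve\,\vol(A).
\end{equation}
Here $c>0$ is independent of $\ve$ and $A$, because $\vol$ has a bounded
density on $U$.

\emph{Step 3: pinning.} For $s\in T$, let
$\cT_s=\{\omega\mid\sup_{t\le s}|\omega_t-\gamma_t|\le\delta\}\in\cF_s$. By
the Markov property, the measure
$A\mapsto\PP^\ve_x(\cT_s\cap\{\omega_1\in A\})$ has the continuous density
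\[
z\longmapsto\int_{\cT_s}p_{\ve^2(1-s)}(\omega_s,z)\,\PP^\ve_x(d\omega)
\]
with respect to $\vol$. Since $\cT_s\supset\cT$, \eqref{eq.minor} shows
that this density is at least $c\beta_\ve$ at every point of $U$. By
\eqref{eq.forward}, its value at $a$ is $\mu^\ve(\cT_s)$. So
$\mu^\ve(\cT_s)\ge c\beta_\ve$ for every $s\in T$. As $s\nearrow1$ the sets
$\cT_s$ decrease to $\cT$, and the claim follows.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{thm.unnorm}]
Let $\gamma\in O$ have finite energy. For small $\delta$ we have
$\cT\cap\Omega_{x,a}\subset O$, so Proposition \ref{prop.tube} gives
$\liminf_{\ve\searrow0}\ve^2\log\mu^\ve(O)\ge-(\cE(\gamma)+\delta)/2$. Let
$\delta\searrow0$ and optimize over $\gamma$.
\end{proof}

\section{Upper estimate}\label{sec.upper}

The next lemma is far weaker than the known polynomial bounds. It says
that the factor $N$ in Lemma \ref{lem.bridge} is negligible on the scale of
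large deviations, which is all we need.

\begin{lemma}\label{lem.kernel}
We have $\limsup_{t\searrow0}\,t\log N(t)\le0$.
\end{lemma}

\begin{proof}
On $\R\times(0,\infty)\times\cM\times\cM$ define
\[
u(t,r,y,z)=
\begin{cases}
t^{-1/2}e^{-r^2/2t}\,p_t(y,z)&t>0,\\
0&t\le0 .
\end{cases}
\]
For $t>0$, the integral of $u$ over $(y,z)$ is
$t^{-1/2}e^{-r^2/2t}\,\vol(\cM)$. This tends to $0$ as $t\searrow0$,
locally uniformly in $r>0$. In particular, $u$ is locally integrable.

For $t>0$ we have $2\partial_tu=\Lambda u$, where
$\Lambda=\partial_r^2+L_y+L_z^*$. So for every test function $\varphi$,
integration by parts with respect to $dt\,dr\,dy\,dz$ gives
\[
\int_{\{t>\eta\}}u\,(\Lambda^*+2\partial_t)\varphi
=-2\int(u\varphi)(\eta,r,y,z)\,dr\,dy\,dz\longrightarrow0
\qquad(\eta\searrow0).
\]
Thus $(\Lambda-2\partial_t)u=0$ in the sense of distributions, also across
$t=0$. Now
\[
\Lambda-2\partial_t
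=\partial_r^2+\tfrac12\sum_{i=1}^m\bigl(Z_{i,y}^2+Z_{i,z}^2\bigr)
+\bigl(Z_{0,y}+\hat Z_{0,z}-2\partial_t\bigr)-(\dv V)(z),
\]
where the second subscript shows the variable on which a field acts. The
squared fields and their brackets span the $r$, $y$ and $z$ directions, and
the first-order term supplies the $t$ direction. By {\bf(a)}, $u$ agrees
almost everywhere with a smooth function, and by continuity it does so
everywhere on $\{t>0\}$.

Hence, for each $r>0$, $u$ is bounded on $(0,1]\times\{r\}\times\cM^2$.
This means that $N(t)\le C_r\,t^{1/2}e^{r^2/2t}$ for $t\le1$. The upper
limit in question is therefore at most $r^2/2$, and $r>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{thm.unnorm}]
Since $\mu^\ve(F)\le N(\ve^2)$, Lemma \ref{lem.kernel} settles the case
$\inf_F\cE=0$. Otherwise, let $0\le\ell<\frac12\inf_F\cE$ and write
$K_y=K_y(\ell)$. Then $F\cap K_x=\emptyset$. Note that $\omega\in K_y$
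implies $\omega^s\in K_y$.

For $s\in T$ with $s>1/2$, the map
$\Theta_s\omega=(\omega^s,(\hat\omega)^s)$ is an isometry of the complete
space $\Omega$ into $\Omega\times\Omega$ with the maximum distance. So
$\Theta_s(F)$ is closed, and
\[
F_s=F\cap\Theta_s^{-1}(K_x\times K_a)
\]
is compact. The sets $F_s$ decrease as $s\nearrow1$. Their intersection is
empty, because a path $\omega$ in all of them would satisfy
$\omega=\lim_{s\nearrow1}\omega^s\in K_x$. Hence $F_s=\emptyset$ for some
$s$, which we fix.

The closed set $\Theta_s(F)$ and the compact set $K_x\times K_a$ are then
disjoint, so their distance is at least some $\delta>0$. Put
\[
C_y=\{\omega\in\Omega\mid\operatorname{dist}(\omega^s,K_y)\ge\delta\}.
\]
This set is closed, belongs to $\cF_s$, and is disjoint from $K_y$. Every
$\omega\in F$ satisfies $\omega\in C_x$ or $\hat\omega\in C_a$. By
\eqref{eq.forward} and \eqref{eq.backward},
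\[
\mu^\ve(F)\le e^\kappa N(\ve^2(1-s))
\bigl\{\PP^\ve_x(C_x)+\hat\PP^\ve_a(C_a)\bigr\}.
\]
Lemma \ref{lem.kernel} and {\bf(b)} now give
$\limsup_{\ve\searrow0}\ve^2\log\mu^\ve(F)\le-\ell$. Let
$\ell\nearrow\frac12\inf_F\cE$.
\end{proof}

\begin{remark}
After Lemma \ref{lem.frame} we used only that $L=\frac12\sum_iZ_i^2+Z_0$
with $Z_1,\dots,Z_m$ bracket generating, and that
$L^*=\frac12\sum_iZ_i^2+\hat Z_0+c$ for a smooth function $c$. The second
property follows from the first. So the proof also gives the LDP on
$\Omega_{x,a}$ for the operators considered in \cite{bai}, with $\cE$
defined by \eqref{eq.energy}.
\end{remark}

\appendix
\section{Positivity of heat kernel}\label{sec.pos}

We show that $p_t(x,a)>0$ for all $t>0$. This was not used in the proofs of
Lemma \ref{lem.bridge} and Proposition \ref{prop.tube}. By \eqref{eq.dist},
that proposition applies to the pairs $(x,a)$ and $(a,a)$. It gives
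$p_\tau(x,a)>0$ and $p_\tau(a,a)>0$ for all small $\tau$. Choose such a
$\tau$ of the form $t/k$ with $k$ an integer. If $p_{j\tau}(x,a)>0$, then
\[
p_{(j+1)\tau}(x,a)=\int_\cM p_{j\tau}(x,z)\,p_\tau(z,a)\,dz>0,
\]
since the integrand is continuous, nonnegative, and positive at $z=a$.
Induction on $j$ gives $p_t(x,a)>0$.

\begin{thebibliography}{99}

\bibitem{aks} S. Aida, S. Kusuoka and D. Stroock,
On the support of Wiener functionals, in \emph{Asymptotic problems in
probability theory: Wiener functionals and asymptotics}, Pitman Res. Notes
Math. Ser. 284, Longman, 1993, 3--34.

\bibitem{bai} I. Bailleul,
Large deviation principle for bridges of sub-Riemannian diffusion
processes, in \emph{S\'eminaire de Probabilit\'es XLVIII}, Lecture Notes in
Math. 2168, Springer, 2016, 189--198. arXiv:1303.2854.

\bibitem{bmn} I. Bailleul, L. Mesnager and J. Norris,
Small-time fluctuations for the bridge of a sub-Riemannian diffusion,
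Ann. Sci. \'Ec. Norm. Sup\'er. (4) 54 (2021), 549--586.

\bibitem{bl} G. Ben Arous and R. L\'eandre,
D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale (II),
Probab. Theory Related Fields 90 (1991), 377--402.

\bibitem{bs} A. Bendikov and L. Saloff-Coste,
Hypoelliptic bi-invariant Laplacians on infinite dimensional compact
groups, Canad. J. Math. 58 (2006), 691--725.

\bibitem{bis} J.-M. Bismut,
\emph{Large deviations and the Malliavin calculus}, Birkh\"auser, 1984.

\bibitem{cht} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat,
Small-time asymptotics of hypoelliptic heat kernels near the diagonal,
nilpotentization and related results, Ann. H. Lebesgue 4 (2021), 897--971.

\bibitem{dz} A. Dembo and O. Zeitouni,
\emph{Large deviations techniques and applications}, 2nd ed., Springer,
1998.

\bibitem{hor} L. H\"ormander,
Hypoelliptic second order differential equations, Acta Math. 119 (1967),
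147--171.

\bibitem{hsu} P. Hsu,
Brownian bridges on Riemannian manifolds, Probab. Theory Related Fields 84
(1990), 103--118.

\bibitem{ik} K. Ichihara and H. Kunita,
A classification of the second order degenerate elliptic operators and its
probabilistic characterization, Z. Wahrsch. Verw. Gebiete 30 (1974),
235--254.

\bibitem{in1} Y. Inahama,
Large deviation principle of Freidlin--Wentzell type for pinned diffusion
processes, Trans. Amer. Math. Soc. 367 (2015), 8107--8137.

\bibitem{in2} Y. Inahama,
Large deviations for rough path lifts of Watanabe's pullbacks of delta
functions, Int. Math. Res. Not. IMRN 2016, 6378--6414.

\bibitem{in3} Y. Inahama,
Large deviations for small noise hypoelliptic diffusion bridges on
sub-Riemannian manifolds, Publ. Res. Inst. Math. Sci. 60 (2024), 145--184.
Numbering refers to the 2021 preprint, arXiv:2109.14841.

\bibitem{kre} A. J. Krener,
A generalization of Chow's theorem and the bang-bang theorem to nonlinear
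control problems, SIAM J. Control 12 (1974), 43--52.

\bibitem{ks} S. Kusuoka and D. Stroock,
Applications of the Malliavin calculus, II, J. Fac. Sci. Univ. Tokyo Sect.
IA Math. 32 (1985), 1--76.

\bibitem{le1} R. L\'eandre,
Majoration en temps petit de la densit\'e d'une diffusion
d\'eg\'en\'er\'ee, Probab. Theory Related Fields 74 (1987), 289--294.

\bibitem{le2} R. L\'eandre,
Minoration en temps petit de la densit\'e d'une diffusion
d\'eg\'en\'er\'ee, J. Funct. Anal. 74 (1987), 399--414.

\bibitem{mor} Y. Morimoto,
A criterion for hypoellipticity of second order differential operators,
Osaka J. Math. 24 (1987), 651--675.

\bibitem{nu} D. Nualart,
Analysis on Wiener space and anticipating stochastic calculus, in
\emph{Lectures on probability theory and statistics (Saint-Flour, 1995)},
Lecture Notes in Math. 1690, Springer, 1998, 123--227.

\bibitem{pr} P. Protter,
\emph{Stochastic integration and differential equations}, 2nd ed.,
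Springer, 2004.

\bibitem{ri} L. Rifford,
\emph{Sub-Riemannian geometry and optimal transport}, Springer, 2014.

\bibitem{sc} A. S\'anchez-Calle,
Fundamental solutions and geometry of the sum of squares of vector fields,
Invent. Math. 78 (1984), 143--160.

\end{thebibliography}
\end{document}
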